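\documentclass[onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\DoF}{{\sf DoF}}
\newcommand{\To}{T_{\rm out}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Completely Stale CSIT: The Degrees of Freedom Region of Every MIMO Broadcast Channel to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Channel state information at the transmitter (CSIT) increases the degrees of freedom (DoF) of a broadcast channel even when it is independent of the current channel. The size of this gain has been determined only for few receivers, or for equal receivers and enough transmit antennas, and only for special message sets. We consider the general problem: any number of transmit antennas, any number of receivers with any numbers of antennas, and an independent message of arbitrary rate for every subset of the receivers. We show that the outer bound of Maddah-Ali and Tse and of Vaze and Varanasi is always within a factor of $16$ of the DoF region. Moreover, if the receivers have comparable numbers of antennas, the factor is $1+O(\epsilon\log\frac1\epsilon)$ at every point where no receiver obtains more than $\epsilon$ DoF per antenna. In particular, the known bound on the DoF of order-$j$ messages is asymptotically tight whenever $j=o(K)$, and a message can be multicast to arbitrarily many receivers at essentially the cost of sending it to one. The scheme uses the fed back CSI to transform past transmissions so that each receiver appears to have overheard all of them through the same channel. They can then be added together without destroying the side information of any receiver.
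\end{abstract}

\section{Introduction}

A multi-antenna transmitter that knows the channel can serve several receivers at once. In a fast fading channel, this knowledge may be out of date by the time it arrives. Maddah-Ali and Tse~\cite{MAT} showed that it is valuable nevertheless. With $K$ single-antenna receivers and $M\ge K$ transmit antennas, completely stale CSIT gives $K/(1+\frac12+\ldots+\frac1K)$ degrees of freedom, and no more.

Their formulation allows any $M$ and a message for every subset of the receivers, and their outer bound extends to this generality and to multi-antenna receivers~\cite{VV}. The known schemes reach it only in special cases. Three difficulties stand in the way.

\begin{itemize}
\item \emph{Few transmit antennas:} For fixed $M$ and $K\to\infty$, the general scheme of \cite[Theorem 4]{MAT} approaches $(M-1)/\ln M$ degrees of freedom, while the outer bound approaches $M$.
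\item \emph{Unequal receivers:} The DoF region is known for two receivers and for certain channels with three equal receivers~\cite{VV,AGK}. The counting in \cite{MAT} relies on all receivers overhearing the same number of equations.
\item \emph{General messages:} The scheme of \cite{MAT} turns messages for $j$ receivers into messages for $j+1$ receivers, and it needs all subsets of a given size to be equally loaded. Other multicast results concern two receivers~\cite{WV} or messages wanted by all receivers but one~\cite{ZWWW}.
\end{itemize}

We ask whether these gaps reflect a real loss. Can the outer bound be far from the truth for some combination of antennas and messages? We show that it cannot.

It is convenient to fix the message sizes and measure the time $T^*$ needed to deliver them. Order the receivers, assign each message to the first receiver that wants it, and let $a_i$ be the total size assigned to the $i$-th receiver. The outer bound says that $T^*$ is at least
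$$\To=\max_{\text{orders}}\ \sum_{i}\frac{a_i}{\min\{M,\ \text{number of antennas of the first $i$ receivers}\}}.$$
Our first result is that $T^*\le 16\,\To$ for every channel and every message set. Our second result is that, for receivers with equally many antennas,
$$T^*\le \To+g\,\bigl(6+\ln(1+\ln M)\bigr),$$
where $g$ is the time that the busiest receiver would need if it had the channel to itself. Neither bound depends on the number of receivers or on how the messages overlap.

As an example, take $G$ multicast groups and $M\ge G$. The sum DoF is one without CSIT. With stale CSIT and equal rates it is about $G/\ln G$, whether each group has one receiver or a million.

Where does the gain come from? Every receiver overhears an equation in every time slot. In \cite{MAT}, a later transmission is built from the equations of a few receivers, and the equations of the others play no part in it. The obstacle to using all of them is that a receiver overhears different transmissions through different channels, so it knows nothing about their sum. We remove this obstacle after the fact. Over a long block, there is a linear map of the time index that turns one realization of the channel into another, for all receivers simultaneously, up to a vanishing fraction of the dimensions. After this map, transmissions can be added, and every receiver keeps its side information.

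We do not determine the DoF region exactly. The outer bound that we use is the known one, and the contribution of this paper is the matching scheme and its analysis.

Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:scheme} develops the scheme, and Section~\ref{sec:outer} recalls the outer bound. Sections~\ref{sec:factor} and~\ref{sec:additive} compare the two. Section~\ref{sec:related} relates the scheme to earlier alignment techniques, and Section~\ref{sec:concl} concludes.

\section{Problem Formulation and Main Results}\label{sec:model}

The transmitter has $M$ antennas, and receiver $k\in\{1,\ldots,K\}$ has $N_k$ antennas. In slot $\tau$, receiver $k$ observes
\begin{align}
\mathbf{y}_k[\tau]=\mathbf{H}_k[\tau]\,\mathbf{x}[\tau]+\mathbf{z}_k[\tau].
\end{align}
The average power of $\mathbf{x}[\tau]$ is at most $\SNR$. All entries of the $N_k\times M$ matrices $\mathbf{H}_k[\tau]$ and of the noise vectors are independent $\mathcal{CN}(0,1)$ variables. All terminals learn all channel matrices with a delay of one slot.

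For every nonempty set $\cS$ of receivers there is an independent message $W_\cS$, which all receivers in $\cS$ must decode. The DoF region $\mathcal{D}$ is the closure of the set of vectors $\mathbf{d}=(d_\cS)$ for which the rates $d_\cS\log\SNR+o(\log\SNR)$ are achievable. We describe it through the \emph{delivery time}
\begin{align}
T^*(\mathbf{d})=\inf\{T>0:\ \mathbf{d}/T\in\mathcal{D}\}.
\end{align}
We call $d_\cS$ the size of $W_\cS$, and write $|\mathbf{d}|=\sum_\cS d_\cS$.

For a permutation $\pi$ of the receivers, let $a_i(\pi)$ be the total size of the messages that are wanted by $\pi(i)$ and by none of $\pi(1),\ldots,\pi(i-1)$. Define
\begin{align}\label{eq:Tout}
\To(\mathbf{d})=\max_\pi\sum_{i=1}^K\frac{a_i(\pi)}{\min\{M,\ N_{\pi(1)}+\ldots+N_{\pi(i)}\}},
\end{align}
and $\mathcal{D}_{\rm out}=\{\mathbf{d}\ge0:\To(\mathbf{d})\le1\}$. Reducing $N_k$ to $\min\{N_k,M\}$ does not change \eqref{eq:Tout} and cannot decrease $T^*$. We therefore assume $N_k\le M$ throughout.

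\begin{thm}\label{thm:factor}
For all $M$, $K$, $N_1,\ldots,N_K$ and $\mathbf{d}$,
\begin{align}
\To(\mathbf{d})\le T^*(\mathbf{d})\le 16\,\To(\mathbf{d}).
\end{align}
Equivalently, $\frac1{16}\mathcal{D}_{\rm out}\subseteq\mathcal{D}\subseteq\mathcal{D}_{\rm out}$.
\end{thm}

To state a sharper estimate, let
\begin{align}
g=\max_k\frac1{N_k}\sum_{\cS\ni k}d_\cS,\qquad \nu=\frac{\max_kN_k}{\min_kN_k}.
\end{align}
Placing the maximizing receiver first in \eqref{eq:Tout} shows that $\To\ge g$.

\begin{thm}\label{thm:additive}
For all $M$, $K$, $N_1,\ldots,N_K$ and $\mathbf{d}\neq0$,
\begin{align}\label{eq:additive}
T^*(\mathbf{d})\le\To(\mathbf{d})+g\left(6+\ln\nu+\ln\min\Bigl\{\frac{\To(\mathbf{d})}{g},\ 1+\ln M\Bigr\}\right).
\end{align}
In particular, if $\mathbf{d}\in\mathcal{D}_{\rm out}$ and $g\le\epsilon\le1$, then $\mathbf{d}/\bigl(1+\epsilon(6+\ln\frac{\nu}{\epsilon})\bigr)\in\mathcal{D}$.
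\end{thm}

Thus, for bounded $\nu$, the outer bound is asymptotically exact whenever no single receiver accounts for a constant fraction of the delivery time. We record two consequences for single-antenna receivers. Let $\DoF_j^*(M,K)$ be the largest sum DoF of the messages of order $j$, that is, of those with $|\cS|=j$. By \cite[Theorem 2]{MAT}, it is at most
\begin{align}
\overline{\DoF}_j(M,K)=\binom Kj\Big/\sum_{i=1}^{K-j+1}\frac{\binom{K-i}{j-1}}{\min\{i,M\}}.
\end{align}

\begin{coro}\label{coro:order}
As $K/j\to\infty$, we have $\DoF^*_j(M,K)/\overline{\DoF}_j(M,K)\to1$, uniformly in $M$.
\end{coro}

\begin{coro}\label{coro:groups}
Let the receivers be partitioned into $G$ groups of arbitrary sizes, each of which wants its own message of size one. Then
\begin{align}
0\le T^*-\sum_{i=1}^G\frac1{\min\{i,M\}}\le 6+\ln(1+\ln M).
\end{align}
\end{coro}

\section{Achievable Scheme}\label{sec:scheme}

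The scheme is linear, and we ignore the noise until Appendix~\ref{app:noise}. We begin with two transmit antennas, where a single step suffices.

\subsection{Achievable Scheme for $M=2$}

Consider the setting of Corollary~\ref{coro:groups} with $M=2$. Group $\cS$ wants two vectors $X_{\cS,1},X_{\cS,2}$ of $n$ symbols each.

{\bf Phase One} -- \emph{Overhearing:} The two vectors of each group are sent from the two antennas. This takes $Gn$ slots. For every $\cS$, receiver $k$ obtains
$$O_{k,\cS}=A_{k,\cS,1}X_{\cS,1}+A_{k,\cS,2}X_{\cS,2},$$
where the $A$'s are $n\times n$ diagonal matrices of channel gains.

{\bf Phase Two} -- \emph{Merging:} The transmitter draws random diagonal matrices $Q_{k,1},Q_{k,2}$ for every $k$. Fix $\cS$ and $m\in\{1,2\}$. Let $\tilde A_{k,m'}=2A_{k,\cS,m'}$ if $k\in\cS$ and $m'=m$, and let $\tilde A_{k,m'}=A_{k,\cS,m'}$ otherwise. Lemma~\ref{lem:transport} below gives one invertible matrix $\Phi_{\cS,m}$ such that
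$$Q_{k,m'}\Phi_{\cS,m}\approx\Phi_{\cS,m}\tilde A_{k,m'}\qquad\text{for all $k$ and $m'$},$$
where $\approx$ means that the difference has rank $o(n)$. The transmitter forms the four vectors $X'_{m,m'}=\sum_\cS\Phi_{\cS,m}X_{\cS,m'}$. If receiver $k$ belongs to group $\mathcal{T}$, then
\begin{align}
Q_{k,1}X'_{m,1}+Q_{k,2}X'_{m,2}\approx\sum_\cS\Phi_{\cS,m}O_{k,\cS}+\Phi_{\mathcal{T},m}A_{k,\mathcal{T},m}X_{\mathcal{T},m}.
\end{align}
Receiver $k$ knows the sum on the right. Hence the left side reveals $X_{\mathcal{T},m}$ to it, once the $o(n)$ missing dimensions are sent separately. Broadcasting the four vectors takes $4n$ slots. The scheme achieves $2G/(G+4)$ degrees of freedom, for groups of any size.

{\bf Remark:} With $M$ antennas, the same step leaves $M^2$ vectors, and broadcasting them is too slow. But each receiver needs only certain equations in these vectors. So we can send them over all antennas, give every receiver one more equation, and merge again. When each receiver holds $J$ equations, the amount left to send is proportional to $1/J$. This produces a harmonic sum like the one in the outer bound.

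\subsection{Turning One Channel into Another}

Let $D$ and $L$ be positive integers and $n=L^D$. For a sequence $p=(p(1),\ldots,p(n))$ of points in $\mathbb{C}^D$, let $V(p)$ be the $n\times n$ matrix with entries
$$V(p)_{\alpha,t}=\prod_{a=1}^Dp_a(t)^{\alpha_a},\qquad \alpha\in\{0,\ldots,L-1\}^D,\quad 1\le t\le n.$$
Distinct monomials are linearly independent functions, so $\det V(p)$ is a nonzero polynomial. Hence $V(p)$ is almost surely invertible if the coordinates of $p$ have a joint density.

\begin{lem}\label{lem:transport}
Let $V(p)$ and $V(q)$ be invertible, and put $\Phi=V(q)^{-1}V(p)$. Let $P_a={\rm diag}(p_a(1),\ldots,p_a(n))$ and $Q_a={\rm diag}(q_a(1),\ldots,q_a(n))$. Then
\begin{align}
{\rm rank}\,(Q_a\Phi-\Phi P_a)\le n/L,\qquad a=1,\ldots,D.
\end{align}
\end{lem}

\begin{IEEEproof}
Multiplying on the left by $V(q)$ gives $V(q)Q_a\Phi-V(p)P_a$. Let $\alpha_a<L-1$, and let $\alpha'$ be obtained from $\alpha$ by increasing $\alpha_a$ by one. Row $\alpha$ of $V(q)Q_a$ is row $\alpha'$ of $V(q)$. Since $V(q)\Phi=V(p)$, row $\alpha$ of $V(q)Q_a\Phi$ is row $\alpha'$ of $V(p)$. This is also row $\alpha$ of $V(p)P_a$. So only the $n/L$ rows with $\alpha_a=L-1$ can be nonzero.
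\end{IEEEproof}

\subsection{The General Scheme}

The general scheme has phases $r=1,\ldots,s$ and three sets of parameters:
\begin{itemize}
\item integers $1\le J_1<J_2<\ldots<J_s$, called \emph{depths};
\item for each receiver $k$, an \emph{exit phase} $e_k$ with $J_{e_k}N_k\ge M$; the receiver is \emph{active} in the phases $r<e_k$;
\item a decomposition $\mathbf{d}=\mathbf{d}^{(1)}+\ldots+\mathbf{d}^{(s)}$ into nonnegative vectors, where $\mathbf{d}^{(r)}$ is \emph{injected} in phase $r$.
\end{itemize}
Let $\ell_k(r)=\sum_{r'\le r}\sum_{\cS\ni k}d^{(r')}_\cS$, and define
\begin{align}
G_r=\max_{k:\,e_k>r}\frac{\ell_k(r)}{N_k},\qquad E_r=\max_{k:\,e_k=r+1}\frac{\ell_k(r)}{N_k},
\end{align}
where an empty maximum is zero.

\begin{prop}\label{prop:scheme}
For every choice of these parameters,
\begin{align}\label{eq:scheme}
T^*(\mathbf{d})\le\sum_{r=1}^s\frac{J_r\,|\mathbf{d}^{(r)}|}{M}+\sum_{r=1}^{s-1}\frac{J_{r+1}-J_r}{J_r}\,G_r+\sum_{r=1}^{s-1}E_r .
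\end{align}
\end{prop}

The three terms are the costs of injecting new messages, of carrying the merged ones from phase to phase, and of serving the receivers as they exit. The important feature is that $G_r$ is the maximum of the \emph{accumulated} loads. Messages injected at different times share the same transmissions. The rest of this subsection proves the proposition.

\subsubsection{Notation}
Let $D=MJ_s\sum_kN_k$ and $n=L^D$, and let $\Lambda$ be a large integer. A \emph{packet} is a vector of $n$ data symbols. In phase $r$, message $W_\cS$ contributes $\lceil\Lambda d_\cS^{(r)}\rceil$ packets. Let $u$ be the vector of all data symbols.

A \emph{block} is a tuple $X=(X_1,\ldots,X_M)$, where each $X_m\in\mathbb{C}^n$ is a linear function of $u$. To \emph{send} the block is to transmit $X_m$ from antenna $m$, for all $m$, during $n$ slots. For an $n\times n$ matrix $\Phi$ we write $\Phi X=(\Phi X_1,\ldots,\Phi X_M)$.

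A \emph{row} is a tuple $A=(A_1,\ldots,A_M)$ of $n\times n$ diagonal matrices. Its \emph{value} on $X$ is $A(X)=\sum_mA_mX_m$. Each time a block is sent, receiver $k$ learns the values of $N_k$ rows on it. We call these \emph{received} rows.

A \emph{frame} in phase $r$ assigns to each active receiver $k$ an ordered list of $J_rN_k$ rows. List the $t$-th diagonal entries of all its matrices in a fixed order, and pad the list with independent $\mathcal{CN}(0,1)$ numbers to length $D$. In this way a frame is a sequence of $n$ points in $\mathbb{C}^D$, and Lemma~\ref{lem:transport} applies to it.

All random choices below are known to all terminals. At any moment, let $\cN_k$ be the space of those $u$ for which all observations of receiver $k$ so far are zero. It can only shrink with time. Receiver $k$ can decode a packet exactly when the packet vanishes on $\cN_k$.

\subsubsection{The invariant}
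Phase $r$ ends with $B_r$ \emph{merged blocks}, one frame $q^{(r)}$ common to all of them, and an integer $b_k(r)\le B_r$ for each active receiver. We set $B_0=b_k(0)=0$ and maintain the following property.

\begin{quote}
$I(r)$: Let $k$ be active in phase $r$ and let $u\in\cN_k$. Suppose that the rows of $k$ in $q^{(r)}$ vanish on the first $b_k(r)$ merged blocks. Then they vanish on all merged blocks, and all packets wanted by $k$ from phases $1,\ldots,r$ vanish.
\end{quote}

\subsubsection{Phase $r$}
The phase has four steps, of which the first two are skipped for $r=1$.

{\bf Step One} -- \emph{Resending:} Each merged block of phase $r-1$ is sent $J_r-J_{r-1}$ times. A receiver $k$ that was active in phase $r-1$ now has $J_rN_k$ rows on each of these blocks. Of these, $J_{r-1}N_k$ come from $q^{(r-1)}$ and the others are received rows.

{\bf Step Two} -- \emph{Serving:} For $nJ_{r-1}\max_{k:e_k=r}b_k(r-1)$ slots, every antenna transmits independent Gaussian linear combinations of all the entries of the merged blocks of phase $r-1$.

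We claim that each receiver with $e_k=r$ can now decode its packets from the earlier phases. Consider $\cN_k$ at the end of Step One. Since $J_rN_k\ge M$, the rows of $k$ on a block almost surely determine that block. The received rows vanish on $\cN_k$. By $I(r-1)$, the map from $\cN_k$ to the contents of the merged blocks therefore has rank at most $nb_k(r-1)J_{r-1}N_k$. Each slot of Step Two gives receiver $k$ a further $N_k$ generic equations in these contents, because $N_k\le M$. So after Step Two the merged blocks vanish on $\cN_k$, and the claim follows from $I(r-1)$.

{\bf Step Three} -- \emph{Injecting:} The packets of phase $r$ are arranged into \emph{fresh blocks}, $M$ packets to a block, with zeros as padding. Each fresh block is sent $J_r$ times. A receiver with $e_k\le r$ has $J_rN_k\ge M$ and decodes all of these blocks directly.

{\bf Step Four} -- \emph{Merging:} We first list the \emph{sources}. Each source is a block together with a frame, and some rows of the frame are \emph{marked}.
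\begin{itemize}
\item Each merged block of phase $r-1$ is a source, with the rows described in Step One. For each active $k$, we mark its rows from $q^{(r-1)}$ on the first $b_k(r-1)$ of these blocks.
\item Each fresh block $X$ gives $M$ sources, one for each antenna $m$. All of them have the block $X$, and their frames start out as the received rows. In the $m$-th source, each active receiver that wants the packet $X_m$ replaces $A_m$ by $2A_m$ in its first row $A$. This row is marked.
\end{itemize}
On $\cN_k$, the value of such a modified row is $A_mX_m$, which vanishes exactly when $X_m$ does. Together with $I(r-1)$, this gives two facts about an active receiver $k$ and any $u\in\cN_k$.
\begin{enumerate}
\item[(a)] In a source that has a marked row of $k$, all unmarked rows of $k$ vanish.
\item[(b)] If all marked rows of $k$ vanish, then all rows of $k$ vanish in all sources, and so do all packets wanted by $k$ from phases $1,\ldots,r$.
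\end{enumerate}

Let $f_k(r)$ be the number of packets of phase $r$ that $k$ wants. Receiver $k$ has $w_k=b_k(r-1)J_{r-1}N_k+f_k(r)$ marked rows, the first term being absent for $r=1$. Define
\begin{align}\label{eq:counts}
b_k(r)=\Bigl\lceil\frac{w_k}{J_rN_k}\Bigr\rceil,\qquad B_r=\max_{k:\,e_k>r}b_k(r).
\end{align}
We now fix the order of the rows of $k$ in each frame. Go through the sources one at a time, and give the marked rows consecutive positions modulo $J_rN_k$. The unmarked rows of a source fill its remaining positions. This is possible because no source has more than $J_rN_k$ rows of $k$. As a result:
\begin{enumerate}
\item[(c)] Each position holds a marked row of $k$ in at most $b_k(r)$ sources.
\end{enumerate}

Number the sources by $\sigma=1,2,\ldots$, and let source $\sigma$ have block $X^\sigma$ and frame $p^\sigma$. Draw $q^{(r)}$ with independent $\mathcal{CN}(0,1)$ coordinates. Within each $p^\sigma$, the coordinates are independent and have densities. So
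$$\Phi_\sigma=V(q^{(r)})^{-1}V(p^\sigma)$$
is almost surely well defined and invertible. It depends only on past channel states, so the transmitter can compute it.

Let $p^\sigma_{k,i}$ and $q_{k,i}$ be the $i$-th rows of receiver $k$ in $p^\sigma$ and $q^{(r)}$. By Lemma~\ref{lem:transport}, the discrepancy
\begin{align}\label{eq:patch}
q_{k,i}(\Phi_\sigma X^\sigma)-\Phi_\sigma\,p^\sigma_{k,i}(X^\sigma)
\end{align}
is a linear function of $X^\sigma$ of rank at most $Mn/L$. For every $\sigma$, $k$ and $i$, the transmitter broadcasts a basis of its coordinates from one antenna, one per slot. We call these slots \emph{patches}. After the patches, \eqref{eq:patch} vanishes on $\cN_k$.

Finally, draw independent Gaussian scalars $c_{\beta,\sigma}$, and define the merged blocks of phase $r$ by
\begin{align}
Y^\beta=\sum_\sigma c_{\beta,\sigma}\,\Phi_\sigma X^\sigma,\qquad\beta=1,\ldots,B_r.
\end{align}

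\subsubsection{Proof of the invariant}
Fix an active receiver $k$, and write $v_{\sigma,i}=p^\sigma_{k,i}(X^\sigma)$. Let $\mathcal{V}$ be the space of all tuples $(v_{\sigma,i})$ obtained as $u$ ranges over $\cN_k$. Neither $\cN_k$ nor $\mathcal{V}$ depends on $c$. Because of the patches, for $u\in\cN_k$ we have exactly
\begin{align}\label{eq:merged}
q_{k,i}(Y^\beta)=\sum_\sigma c_{\beta,\sigma}\,\Phi_\sigma v_{\sigma,i}.
\end{align}

We claim that, for almost every $c$, the right sides of \eqref{eq:merged} with $\beta\le b_k(r)$ and all $i$ form an injective map on $\mathcal{V}$. Injectivity means that some minor, a polynomial in $c$, is nonzero. So it suffices to find one good $c$.

Take $c_{\beta,\sigma}=\sigma^{\beta-1}$ if source $\sigma$ has a marked row of $k$, and $c_{\beta,\sigma}=0$ otherwise. Suppose that the right sides vanish, and fix $i$. By (a), only sources with a marked row in position $i$ contribute. By (c), there are at most $b_k(r)$ of them. Their coefficients form a Vandermonde matrix of full column rank. Hence $\Phi_\sigma v_{\sigma,i}=0$, and so $v_{\sigma,i}=0$, for each of them. Thus all marked rows vanish, and (b) shows that the whole tuple is zero. This proves the claim. The good $c$ depends on $k$, but a random $c$ is good for all receivers at once.

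Under the hypothesis of $I(r)$, it follows that all $v_{\sigma,i}$ vanish. Then \eqref{eq:merged} vanishes for every $\beta$, and the wanted packets vanish by (b). This proves $I(r)$. With Steps Two and Three, it shows that almost surely every receiver decodes all of its packets.

\subsubsection{Counting the slots}
By induction from \eqref{eq:counts},
$$b_k(r)J_rN_k=\Lambda\ell_k(r)+O(1),$$
where $O(1)$ depends on neither $\Lambda$ nor $L$. In units of $n$ slots, and up to $O(1)$, Steps One, Two and Three of phase $r$ therefore take
$$\Lambda\frac{J_r-J_{r-1}}{J_{r-1}}G_{r-1},\qquad\Lambda E_{r-1},\qquad\Lambda\frac{J_r|\mathbf{d}^{(r)}|}{M},$$
respectively. The number of sources and rows does not depend on $L$. So, for fixed $\Lambda$, the patches take $O(n/L)$ slots in total. At least $n\Lambda d_\cS$ symbols of $W_\cS$ are delivered. Divide the number of slots by $n\Lambda$, and let first $L\to\infty$ and then $\Lambda\to\infty$. With Appendix~\ref{app:noise}, this gives \eqref{eq:scheme}. \hfill$\blacksquare$

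\subsection{Implementation Issues}

The length $L^D$ is exponential in $D$, and $D$ grows with the numbers of antennas and receivers. The matrices $V(p)$ can also be badly conditioned. The scheme therefore establishes a limit and is not a practical design. On the other hand, Theorem~\ref{thm:factor} uses only $\lceil\log_2M\rceil+1$ phases, however many receivers there are.

\section{Outer-Bound}\label{sec:outer}

We use the following result of Vaze and Varanasi \cite[Theorem 1]{VV}, with the order of the receivers reversed. It extends the argument of \cite{MAT}. In the channel of Section~\ref{sec:model}, any achievable DoF tuple $(d_1,\ldots,d_K)$ of \emph{private} messages satisfies
\begin{align}\label{eq:VV}
\sum_{i=1}^K\frac{d_{\pi(i)}}{\min\{M,\ N_{\pi(1)}+\ldots+N_{\pi(i)}\}}\le1
\end{align}
for every permutation $\pi$.

Now take a code for general messages, and fix $\pi$. As in \cite{MAT}, require each message to be decoded only by the first receiver in $\pi$ that wants it. The code becomes a code for private messages with $d_{\pi(i)}=a_i(\pi)$. Hence \eqref{eq:VV} gives $T^*\ge\To$, for linear and nonlinear codes alike.

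It remains to choose the parameters in Proposition~\ref{prop:scheme}. In both theorems, one greedy procedure produces the schedule of injections together with a permutation that certifies it. The procedure appends receivers to a list. A message is \emph{covered} once a listed receiver wants it. The \emph{density} of receiver $k$ is the total size of the uncovered messages that it wants, divided by $N_k$. Densities never increase, and a listed receiver has density zero.

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

Number the phases $r=0,\ldots,s$, where $s=\lceil\log_2M\rceil$. Put $J_r=2^r$ and $x_r=M/2^r$. Let every receiver exit as early as it can, so that $k$ is active in phase $r$ exactly when $N_k<x_r$. Since $E_r\le G_r$, Proposition~\ref{prop:scheme} gives
\begin{align}\label{eq:dyadic}
T^*\le\sum_{r=0}^s\frac{|\mathbf{d}^{(r)}|}{x_r}+2\sum_{r=0}^{s-1}G_r.
\end{align}

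We build the list in rounds $r=s-1,s-2,\ldots,0$. In round $r$, repeatedly append a receiver of largest density among those with $N_k<x_r$. End the round as soon as the receivers appended in it have at least $x_r$ antennas in total, or no receiver with $N_k<x_r$ has positive density. Let $\alpha_r$ be the total size covered in round $r$, and let $\alpha_*$ be the size that is never covered.

Inject the messages covered in round $r$ in phase $r+1$, and inject the uncovered ones in phase $0$. The messages injected in phases $0,\ldots,r$ are then exactly those that are uncovered after round $r$. So $G_r$ is the largest density, after round $r$, among the receivers with $N_k<x_r$.

If $G_r>0$, then round $r$ appended at least $x_r$ antennas, and every receiver appended in it had density at least $G_r$ at that time. Thus $G_r\le\alpha_r/x_r$ in every case. Since $x_{r+1}=x_r/2$, \eqref{eq:dyadic} becomes
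\begin{align}\label{eq:up}
T^*\le\frac{\alpha_*}{M}+4\sum_{r=0}^{s-1}\frac{\alpha_r}{x_r}.
\end{align}

Now complete the list arbitrarily to a permutation. Round $r$ appends fewer than $2x_r$ antennas. So at the end of round $r$, the list holds fewer than $2(x_r+x_r/2+\ldots)=4x_r$ antennas. Substituting this permutation into \eqref{eq:Tout} gives
\begin{align}\label{eq:low}
\To\ge\frac{\alpha_*}{M}+\frac14\sum_{r=0}^{s-1}\frac{\alpha_r}{x_r}.
\end{align}
The theorem follows from \eqref{eq:up} and \eqref{eq:low}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:additive}}\label{sec:additive}

The loss in the previous section has two causes: the depths are coarse, and injection costs as much as carrying. We now use every integer depth, and we inject each message somewhat earlier, when it is cheaper.

\subsection{The Greedy Order}

List all receivers, always appending an unlisted one of largest density. Let $\pi$ be the resulting order, and let $\gamma_i$ be the density of $\pi(i)$ when it is appended. Then $g=\gamma_1\ge\gamma_2\ge\ldots$. Call the messages covered at step $i$ \emph{class} $i$. Their total size is $a_i=\gamma_iN_{\pi(i)}$.

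In this section, let $x_0=0$ and $x_i=N_{\pi(1)}+\ldots+N_{\pi(i)}$. Define the nonincreasing function
$$\gamma(x)=\gamma_i\quad\text{for }x_{i-1}<x\le x_i,\qquad\gamma(x)=0\quad\text{for }x>x_K.$$
Put
\begin{align}
\Theta=\sum_{i:\,x_i\le M}\frac{a_i}{x_i},\qquad\Gamma=\sum_{i:\,x_i>M}\frac{a_i}{M},\qquad C=\frac\Theta g.
\end{align}
By \eqref{eq:Tout}, $\To\ge\Theta+\Gamma$. The first term of $\Theta$ is $g$, and $N_{\pi(i)}/x_i\le\ln(x_i/x_{i-1})$ for $i\ge2$. Therefore
\begin{align}\label{eq:C}
1\le C\le\min\{\To/g,\ 1+\ln M\}.
\end{align}

\subsection{The Schedule and Its Cost}

Write $N_-=\min_kN_k$ and $N_+=\max_kN_k$. Let $s=\lceil M/N_-\rceil\le2M/N_-$. Take $J_r=r$ for $r=1,\ldots,s$, and let all receivers exit in phase $s$. Inject class $i$ in phase $\lceil M/(Cx_i)\rceil$, which lies between $1$ and $s$. We bound the three terms of \eqref{eq:scheme} in turn.

\emph{Injecting:} The classes with $x_i>M$ are injected in phase $1$ and cost $\Gamma$. The other classes have total size at most $gM$, and they cost at most
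$$\sum_{i:\,x_i\le M}a_i\Bigl(\frac1{Cx_i}+\frac1M\Bigr)\le\frac\Theta C+g=2g.$$

\emph{Carrying:} Class $i$ is injected by phase $r$ exactly when $x_i\ge M/(Cr)$. These classes are the messages left uncovered just before the first of them is covered. The greedy rule therefore gives $G_r\le\gamma(M/(Cr))$.

The positive numbers $\frac1r-\ln(1+\frac1r)$ sum to Euler's constant, which is less than $0.58$. Also, $\gamma(M/(Cv))$ is nondecreasing in $v$ and at most $g$. Hence
\begin{align}\label{eq:carry}
\sum_{r=1}^{s-1}\frac{G_r}r\le0.58\,g+\int_1^s\gamma\Bigl(\frac M{Cv}\Bigr)\frac{dv}v\le0.58\,g+\int_{N_-/(2C)}^M\frac{\gamma(x)}x\,dx.
\end{align}
We split $\frac1x=\frac1{x+N_+}+\bigl(\frac1x-\frac1{x+N_+}\bigr)$.

On $(x_{i-1},x_i]$ we have $x+N_+\ge x_i$. So, in the first part, the intervals with $x_i\le M$ contribute at most $\Theta$. At most one other interval meets $(0,M]$. It has length at most $N_+$ and contributes at most $g$.

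The second part contributes at most
$$g\int_{N_-/(2C)}^\infty\Bigl(\frac1x-\frac1{x+N_+}\Bigr)dx=g\ln(1+2C\nu)\le g\bigl(1.1+\ln(C\nu)\bigr).$$
So the carrying cost is at most $\Theta+g(2.68+\ln(C\nu))$.

\emph{Serving:} Only $E_{s-1}$ can be nonzero, and it is at most $g$.

Adding the three terms, we obtain
\begin{align}
T^*\le\Theta+\Gamma+g\bigl(5.68+\ln(C\nu)\bigr),
\end{align}
and \eqref{eq:additive} follows from \eqref{eq:C}. If $\To\le1$ and $g\le\epsilon\le1$, then
$$T^*\le1+g\Bigl(6+\ln\frac\nu g\Bigr)\le1+\epsilon\Bigl(6+\ln\frac\nu\epsilon\Bigr),$$
because $g(6+\ln\frac\nu g)$ is increasing on $(0,1]$. \hfill$\blacksquare$

\subsection{Proof of the Corollaries}

In both corollaries $\nu=1$. In Corollary~\ref{coro:groups} we have $g=1$. The maximum in \eqref{eq:Tout} is attained by first listing one receiver from each group, so $\To=\sum_{i\le G}1/\min\{i,M\}$. The claim follows from Theorem~\ref{thm:additive}.

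For Corollary~\ref{coro:order}, let $d_\cS=1$ for all $|\cS|=j$. Every permutation has $a_i=\binom{K-i}{j-1}$. So $g=a_1$ and $\overline{\DoF}_j=\binom Kj/\To$, while $\DoF_j^*\ge\binom Kj/T^*$.

The ratio $a_i/g$ is the probability that a random $(j-1)$-subset of $K-1$ elements avoids $i-1$ given elements. By the union bound, it is at least $1/2$ for $i\le K/(2j)$. Hence
$$\rho:=\frac\To g\ge\frac12\sum_{i\le K/(2j)}\frac1i\longrightarrow\infty$$
for every $M$. By Theorem~\ref{thm:additive}, $T^*/\To\le1+(6+\ln\rho)/\rho\to1$. \hfill$\blacksquare$

\section{Connections with Earlier Alignment Schemes}\label{sec:related}

The overall plan comes from \cite{MAT}: transmit, learn what was overheard, and replace the demand by a smaller one that more receivers share. There, progress is measured by the number of receivers that want a symbol. Here it is measured by the number of equations that each receiver holds on a block. The latter measure makes no reference to the subsets $\cS$, which is why arbitrary message sets can be handled together.

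The monomials in Lemma~\ref{lem:transport} are those of Cadambe and Jafar~\cite{CJ}, who use a box of monomials as a nearly invariant signal space. We use the same box to map one channel realization to another. Asymptotic alignment was used for compound broadcast channels in \cite{GJW,MAcomp}, where the transmitter knows the possible channel states in advance. Closer to our merging step are the repair of storage codes in \cite{CJMRS} and the generic linear computation broadcast of \cite{YJ}. In both, alignment is used to exploit generic linear side information.

Alignment with delayed CSIT among distributed transmitters was introduced in \cite{MJS}, and \cite{CSG} obtained a number of degrees of freedom that grows with the number of users in that setting. The selection rule in Sections~\ref{sec:factor} and~\ref{sec:additive} is the greedy rule for weighted set cover~\cite{Chvatal}.

\section{Conclusions}\label{sec:concl}

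The outer bound for the broadcast channel with stale CSIT lets each receiver see the outputs of all those before it. We have shown that this cooperation is worth at most a constant factor in degrees of freedom, for all antenna numbers and all message sets. When the receivers are comparable and the traffic is spread over many of them, it is worth nothing to first order. Delayed feedback lets the transmitter put the side information of all receivers to use at once, no matter how many receivers there are.

The exact region is still unknown, and we have not tried to optimize the constants. We also do not know whether the term $\ln(1+\ln M)$ is needed, or whether similar gains are possible with blocks of moderate length.

\appendices

\section{From Linear Decodability to Degrees of Freedom}\label{app:noise}

Consider a linear scheme of $t$ slots that carries $n_\cS$ symbols of $W_\cS$. Suppose that, almost surely, each receiver can recover its symbols from its noiseless observations. We show that $(n_\cS/t)_\cS\in\mathcal{D}$.

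By Fubini's theorem, we may fix the auxiliary random choices so that decoding succeeds for almost every channel realization. In slot $\tau$ the transmitter sends $\mathbf{F}_\tau u$, where $\mathbf{F}_\tau$ depends only on earlier channel states. We divide each nonzero $\mathbf{F}_\tau$ by its Frobenius norm. This factor is known to all terminals, and it does not change any $\cN_k$. With independent $\mathcal{CN}(0,\SNR)$ symbols, the power constraint then holds.

Receiver $k$ has a decoding matrix $\Psi_k$, obtained for instance from a pseudoinverse, that maps its noiseless observations to its symbols. This matrix is almost surely finite and does not depend on $\SNR$. Given $\epsilon>0$, choose $\kappa$ such that $\|\Psi_k\|\le\kappa$ for all $k$ with probability at least $1-\epsilon$. On this event, each wanted symbol is observed in Gaussian noise of variance at most $\kappa^2$.

Now repeat the scheme independently, and use an independent Gaussian codebook for each symbol position. For every receiver that wants it, that position is a memoryless channel with state known at the receiver. Its mutual information is at least $(1-\epsilon)\log(1+\SNR/\kappa^2)$. By random coding, any smaller rate is achievable for all of the finitely many receivers at once. Letting $\SNR\to\infty$ and then $\epsilon\to0$ proves the claim.

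\end{document}
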